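\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\db}{\overline\partial}
\newcommand{\pr}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\rmax}{\mathop{\widetilde{\max}}}
\DeclareMathOperator{\STr}{STr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Ent}{Ent}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Analytic torsion on CR manifolds with arbitrary Levi form]
{The asymptotics of the analytic torsion on CR manifolds with $S^1$ action and arbitrary Levi form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
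Let $X$ be a compact CR manifold of dimension $2n+1$ with a transversal CR $S^1$-action. We determine the $m$-th Fourier component of its analytic torsion up to $o(m^n)$, with no condition on the Levi form, when the associated orbifold line bundle is ample. The answer is expressed through a plurisubharmonic envelope and contains a periodic contribution from the singular orbits. For every weakly pseudoconvex $X$ we show that the formula of Bismut--Vasserot and Hsiao--Huang holds after adding the contribution of the eigenvalues less than $1$. This contribution is negligible when the line bundle is semi-ample. In general it can grow faster than any prescribed sequence.
\end{abstract}

\maketitle

\section{Introduction}

The holomorphic analytic torsion of Ray and Singer \cite{RS} is a weighted alternating product of regularized determinants of Kodaira Laplacians. Bismut and Vasserot \cite{BV} found its asymptotics for the powers of a positively curved line bundle. Hsiao and Huang \cite{HH} extended their theorem to a compact strongly pseudoconvex CR manifold $X$ of dimension $2n+1$ with a transversal CR $S^1$-action. For the $m$-th Fourier component $\exp(-\frac12\theta_{b,m}'(0))$ of the torsion of a bundle of rank $r$, they proved that
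\begin{equation}\label{e-HH}
\theta_{b,m}'(0)=\frac{r}{4\pi}\int_X\log\det\Big(\frac{m\dot{\mathcal R}}{2\pi}\Big)\,e^{-m\frac{d\omega_0}{2\pi}}\wedge(-\omega_0)+o(m^n)
\end{equation}
as $m\to+\infty$. The notation is recalled below.

Under strict positivity much more is now known. Finski \cite{Fi} obtained a full asymptotic expansion on orbifolds, which refines \eqref{e-HH}, and K\"ohler \cite{Ko} computed all its logarithmic terms. There are also versions for sequences of line bundles with positive limiting curvature \cite{LMMW}, and for powers of a CR line bundle over a Levi non-degenerate manifold \cite{HHS}.

Less is known without strict positivity. Moriwaki \cite{Mo} bounded the torsion when the curvature is semi-positive of rank at least $n-1$. Marinescu and Savale \cite{MS} found its asymptotics on Riemann surfaces, for semi-positive curvature vanishing to finite order. For an arbitrary smooth metric on an ample line bundle over a manifold, Berman and Boucksom \cite{BB} and Berman \cite{Be2} determined the logarithm of the torsion up to $o(m^{n+1})$. This does not detect the terms in \eqref{e-HH}.

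The purpose of this paper is to reach the precision $o(m^n)$ for an arbitrary Levi form in the ample case, and to decide what remains of \eqref{e-HH} on a general weakly pseudoconvex manifold.

\subsection{The difficulty}

The proof of \eqref{e-HH} rests on a spectral gap of size $m$ in positive degree. This gap closes when the Levi form degenerates. We replace it by a bound for the number of small eigenvalues, due in its original form to Berndtsson \cite{Bo}.

When the Levi form has negative eigenvalues, exponentially small eigenvalues contribute at order $m^{n+1}$. As in \cite{BB,Be2}, we treat them by passing to a plurisubharmonic envelope. The envelope is in general not $C^2$, so the known expansions of heat kernels and Bergman kernels do not apply to it. We smooth it at the scale $m^{-1/2}$. At this scale the rescaled Laplacians have uniformly bounded coefficients and converge to a model operator at almost every point, while the loss of positivity stays bounded. The smoothing changes two terms by amounts of order $m^n$, and these changes cancel. No regularity of the contact set is needed.

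\subsection{Main results}

Let $X$ be a compact connected CR manifold of dimension $2n+1$, $n\ge1$, with an effective transversal CR $S^1$-action generated by $T$. Let $\omega_0$ be the real one form that annihilates $T^{1,0}X\oplus T^{0,1}X$ and has $\omega_0(T)=-1$. Invariant objects are called rigid. Let $E$ be a rigid CR vector bundle of rank $r$, to which the action lifts. As in \cite{HH}, fix rigid Hermitian metrics on $E$ and $\C TX$, with $T^{1,0}X$, $T^{0,1}X$, $T$ mutually orthogonal and $|T|=1$.

Let $\Box_{b,m}$ be the Kohn Laplacian on $\Omega^{0,\bullet}_m(X,E)=\{u;\,Tu=imu\}$, and let $\Box^{(q)}_{b,m}$ be its restriction to $(0,q)$ forms. Eigenvalues are always counted with multiplicity. The function $\theta_{b,m}$ is the meromorphic continuation of
\[
\theta_{b,m}(z)=-\sum_{q=1}^n(-1)^qq\sum_{0<\lambda\in\operatorname{Spec}\Box^{(q)}_{b,m}}\lambda^{-z}.
\]
For an orthonormal frame $\{\omega^j\}$ of $T^{*1,0}X$ and a rigid real function $u$, put
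\[
\Theta=i\sum_j\omega^j\wedge\ol\omega^j,\qquad \eta=-\frac{\omega_0}{2\pi},\qquad \alpha=d\eta,\qquad \alpha_u=\alpha+dd^cu.
\]
Here $dd^c=\frac i{2\pi}\pr\db$ in transversal holomorphic coordinates. The endomorphism $\dot{\mathcal R}$ of $T^{1,0}X$ is the one that represents $2\pi\alpha$ with respect to $\Theta$, so $\det(\dot{\mathcal R}/2\pi)=\alpha^n/\Theta^n$. Weak pseudoconvexity means $\alpha\ge0$. If $\alpha\geq0$ almost everywhere on a measurable set $D\subset X$, put
\[
\mathcal B_m(D)=\frac{rm^n}{2}\int_D\log\det\Big(\frac{m\dot{\mathcal R}}{2\pi}\Big)\frac{\alpha^n}{n!}\wedge\eta,
\]
with the convention $0\log0=0$. The main term in \eqref{e-HH} is $\mathcal B_m(X)$.

\begin{definition}
We call $X$ ample if $\alpha_{u_0}>0$ for some smooth rigid function $u_0$. We call $X$ semi-ample if for every $x\in X$ there are $k\ge1$ and a CR function $f$ with $Tf=ikf$ and $f(x)\ne0$.
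\end{definition}

Ampleness imposes no pointwise condition on the Levi form. For $n=1$ it just means $\int_X\alpha\wedge\eta>0$. The boundary of a smooth bounded complete circular domain in $\C^{n+1}$ is ample whenever it is transversal to the radial field, whether or not it is pseudoconvex.

For ample $X$ define the envelope and its contact set by
\[
\varphi=\sup\{u\le0;\ u\text{ rigid and $\alpha$-plurisubharmonic}\},\qquad D=\{\varphi=0\}.
\]
The form $\alpha_\varphi$ has bounded coefficients, and $\alpha\ge0$ almost everywhere on $D$ (Lemma~\ref{l-env}).

Let $Y_j$ be the distinct connected components of real codimension two of the fixed point sets $X^g$, $g\in S^1\setminus\{1\}$. Let $G_j\subset S^1$ be the finite group fixing $Y_j$ pointwise, and let $\nu_j$ be its character on $T^{1,0}X/T^{1,0}Y_j$. Put
\[
\kappa_j(m)=\sum_{g\in G_j\setminus\{1\}}\frac{g^m\Tr(g|_{E|_{Y_j}})}{1-\nu_j(g)^{-1}}.
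\]
This number is real and periodic in $m$. Let $c_1(E)$ and $c_1(\Theta)$ be the first Chern forms of the given metrics on $E$ and $T^{1,0}X$. Define
\begin{align*}
\mathcal E(u)&=\int_0^1\!\!\int_Xu\,\frac{\alpha_{su}^n}{n!}\wedge\eta\;ds,\\
\mathcal K_m(u)&=\int_0^1\!\!\int_Xu\Big(c_1(E)+\frac r2c_1(\Theta)\Big)\wedge\frac{\alpha_{su}^{n-1}}{(n-1)!}\wedge\eta\;ds\\
&\qquad+\sum_j\kappa_j(m)\int_0^1\!\!\int_{Y_j}u\,\frac{\alpha_{su}^{n-1}}{(n-1)!}\wedge\eta\;ds.
\end{align*}
For continuous $\alpha$-plurisubharmonic $u$, the products are those of Bedford and Taylor \cite{BT}. Our main result is the following.

\begin{theorem}\label{t-main}
Let $X$ be ample, with arbitrary Levi form. As $m\to+\infty$,
\begin{equation}\label{e-main}
\theta_{b,m}'(0)=r\,m^{n+1}\mathcal E(\varphi)+\mathcal B_m(D)+m^n\mathcal K_m(\varphi)+o(m^n).
\end{equation}
\end{theorem}

If $\alpha\ge0$, then $\varphi=0$ and \eqref{e-main} reduces to \eqref{e-HH}. For a free action and trivial $E$, the first term is the one found in \cite{BB,Be2}. The singular orbits can contribute at order $m^n$, whereas in the strongly pseudoconvex case they first appear at order $m^{n-1}\log m$ \cite{Fi}.

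In the weakly pseudoconvex case we can dispense with ampleness.

\begin{theorem}\label{t-weak}
Let $X$ be weakly pseudoconvex. As $m\to+\infty$,
\[
\theta_{b,m}'(0)=\mathcal B_m(X)+S_m+o(m^n),\qquad
S_m=\sum_{q=1}^n(-1)^qq\sum_{\substack{\lambda\in\operatorname{Spec}\Box^{(q)}_{b,m}\\0<\lambda<1}}\log\lambda,
\]
and $S_m$ has $O(m^{n-1})$ terms. If $X$ is also semi-ample, then $S_m=o(m^n)$, so \eqref{e-HH} holds.
\end{theorem}

The last hypothesis cannot be omitted.

\begin{theorem}\label{t-ex}
Let $n\ge1$ and let $(a_m)$ be any real sequence. There is a real analytic weakly pseudoconvex $X$ of dimension $2n+1$, with free action, such that for trivial $E$ we have $\theta'_{b,m}(0)>a_m$ for infinitely many $m$. If $n\geq2$, then $X$ can be taken strongly pseudoconvex on a dense open set.
\end{theorem}

We do not obtain a rate for the remainders, and we do not treat manifolds that are neither ample nor weakly pseudoconvex.

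Section 2 fixes the setting and smooths the envelope. Section 3 contains the heat kernel and eigenvalue estimates. Section 4 describes how the torsion varies with the metrics. Section 5 proves the three theorems and ends with an application to Gram determinants.

\section{Preliminaries}

\subsection{Set up and terminology}

The letters $c,C$ denote positive constants independent of $m$, and $m$ is large.

By \cite{BRT} and the slice theorem, $M=X/S^1$ is a compact complex orbifold. The manifold $X$ is the unit circle bundle in the dual of a Hermitian holomorphic orbifold line bundle $L$ with first Chern form $\alpha$. The complex $\Omega_m^{0,\bullet}(X,E)$ is the Dolbeault complex of $L^m\otimes E$, and $\Box_{b,m}$ is its Kodaira Laplacian; see \cite{HH} and \cite[Section 5]{Fi}. We identify rigid functions and basic forms with objects on $M$. Thus $\int_M\gamma=\int_X\gamma\wedge\eta$. We write $dV=\Theta^n/n!$.

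Fix finitely many orbifold charts $(U,G)$, where $U\subset\C^n$ is the ball of radius $5$ and the finite group $G\subset S^1$ acts on it faithfully and unitarily. We choose them so that the unit balls cover $M$. Estimates in coordinates refer to the balls of radius $4$.

For a smooth real function $\psi$ on $M$, multiply the fiber metric of $L^m\otimes E$ by $e^{-\psi}$. Let $\Box_\psi$ be the resulting Laplacian and $\tau_m(\Theta,\psi)$ the resulting value of $\theta'(0)$. Put $F_\psi=m\alpha+dd^c\psi$. In particular, $\theta'_{b,m}(0)=\tau_m(\Theta,0)$.

We regard a $(0,q)$ form $u$ as an $(n,q)$ form with values in $L^m\otimes E\otimes K_M^{-1}$. For a real $(1,1)$ form $\gamma$, put $\gamma[u]=\langle[\gamma,\Lambda]u,u\rangle$. If $\gamma\ge f\Theta$, then $\gamma[u]\ge qf|u|^2$. The Bochner--Kodaira--Nakano identity for Hermitian metrics \cite[Chapter VII, Section 1]{De} gives
\begin{equation}\label{e-BKN}
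\|\db u\|^2+\|\db^*u\|^2\ge\int\big(2\pi F_\psi[u]-C_0|u|^2\big)dV,
\end{equation}
where $C_0$ depends only on $\Theta$ and the metric of $E$. This holds on $M$, and for compactly supported forms in a chart. Taking $\psi=mu_0$, we see that $H^q(M,L^m\otimes E)=0$ for $q\ge1$ and large $m$ when $X$ is ample.

For functions or forms $h_m$ and $h$, we write $h_m\rightsquigarrow h$ if, for almost every $x$, the coefficients satisfy
\[
h_m(x+Z/\sqrt m)\to h(x)\quad\text{locally uniformly in }Z\in\C^n.
\]
This notion does not depend on the chart.

\begin{definition}
A sequence of smooth functions $\psi_m$ is admissible with limit $\beta$ if $F_m=F_{\psi_m}$ satisfies
\begin{equation}\label{e-adm}
|\pr^\ell F_m|\le C_\ell\, m^{1+|\ell|/2}\ \text{ for all multiindices $\ell$},\qquad m^{-1}F_m\rightsquigarrow\beta .
\end{equation}
\end{definition}

The sequence $\psi_m=0$ is admissible with limit $\alpha$. By Stokes' theorem and dominated convergence, $\int_M\beta^n=\int_M\alpha^n$ for every admissible sequence.

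\subsection{The envelope and its regularization}

In this subsection $X$ is ample. We normalize $u_0\le0$.

\begin{lemma}\label{l-env}
The function $\varphi$ is continuous, and $\beta=\alpha_\varphi$ satisfies $0\le\beta\le C\Theta$. At almost every point $\varphi$ has a second order Taylor expansion, given by its weak derivatives. Moreover, $\beta=\alpha$ almost everywhere on $D$, and $\beta^n=0$ almost everywhere off $D$.
\end{lemma}

\begin{proof}
The contact form $\eta+d^cu_0$ makes $X$ a Sasakian manifold with the same transversal holomorphic structure. The function $\varphi-u_0$ is the $\alpha_{u_0}$-plurisubharmonic envelope of $-u_0$. On a compact Sasakian manifold, the envelope of a smooth basic function has bounded Laplacian, by He and Li \cite[Theorem 3.1]{HL}; the case where $M$ is smooth is due to Berman \cite{Be1}. Hence $0\le\beta\le C\Theta$, and $\varphi\in W^{2,p}$ for all $p<\infty$.

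Such a function is continuous and twice differentiable almost everywhere, and its second derivatives vanish almost everywhere on its zero set. The last assertion follows by the usual balayage \cite{BT} on small balls in the regular part of $\{\varphi<0\}$.
\end{proof}

\begin{lemma}\label{l-smooth}
There are smooth functions $u_m$ on $M$ with the following properties.
\begin{enumerate}
\item[(a)] The sequence $\psi_m=mu_m$ is admissible with limit $\beta=\alpha_\varphi$.
\item[(b)] $F_{\psi_m}\ge(C_0+1)\Theta$.
\item[(c)] The functions $v_m=m(u_m-\varphi)$ are uniformly bounded, and $v_m\rightsquigarrow v$ for a bounded measurable function $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Richberg's gluing method at the scale $\epsilon=m^{-1/2}$. Let $\vartheta$ be a smooth radial probability density supported in the unit ball of $\C^n$. By Newton's theorem, $\vartheta-\delta_0=\Delta P$ for a compactly supported $P\in L^1$. Write $\vartheta_\epsilon=\epsilon^{-2n}\vartheta(\cdot/\epsilon)$ and $P_\epsilon=\epsilon^{-2n}P(\cdot/\epsilon)$. In the $a$-th chart define the invariant functions
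\[
\varphi_a=\varphi*\vartheta_\epsilon,\qquad w_a=\epsilon^{-2}(\varphi_a-\varphi)=P_\epsilon*\Delta\varphi.
\]
Since $\vartheta$ is even and $\alpha$ is smooth, $\alpha-\alpha*\vartheta_\epsilon=O(\epsilon^2)$. Lemma~\ref{l-env} therefore gives
\begin{equation}\label{e-moll}
|w_a|\le C_1,\qquad \alpha+dd^c\varphi_a\ge-C\epsilon^2\Theta,\qquad|\pr^\ell dd^c\varphi_a|\le C_\ell\,\epsilon^{-|\ell|}.
\end{equation}
Considering the Lebesgue points of the bounded form $dd^c\varphi$, we get
\begin{equation}\label{e-leb}
w_a\rightsquigarrow\Big(\int P\Big)\Delta\varphi,\qquad dd^c\varphi_a\rightsquigarrow dd^c\varphi .
\end{equation}
On overlaps, $w_a-w_b=\epsilon^{-2}(\varphi_a-\varphi_b)$ is smooth. By \eqref{e-moll} and the interior estimates for $\Delta$ on balls of radius $\epsilon$,
\begin{equation}\label{e-diff}
|\pr^\ell(w_a-w_b)|\le C_\ell\,\epsilon^{-|\ell|}.
\end{equation}

Let $\rmax$ be the regularized maximum of \cite[Lemma I.5.18]{De}, with all parameters equal to $1$. It is smooth, convex and nondecreasing, and it commutes with adding the same number to all entries. It ignores any entry lying at least $2$ below another one. Choose smooth radial functions $\chi_a\le0$, equal to $0$ on the unit ball and to $-2C_1-3$ outside the ball of radius $2$. Put
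\[
w=\rmax_a(w_a+\chi_a),\qquad \hat\varphi=\varphi+\epsilon^2w.
\]
At each point, $a$ runs over the charts whose ball of radius $3$ contains that point. The $a$-th entry is ignored outside the ball of radius $2$. Hence $w$ is continuous and uniformly bounded, and by \eqref{e-leb} it has a limit in the sense of $\rightsquigarrow$.

Locally $\hat\varphi=\epsilon^2\rmax_a(\epsilon^{-2}\varphi_a+\chi_a)$. So $\hat\varphi$ is smooth, and $\alpha_{\hat\varphi}\ge-C\epsilon^2\Theta$ because $\rmax$ preserves plurisubharmonicity. In the $b$-th chart we also have
\[
\hat\varphi=\varphi_b+\epsilon^2(w-w_b),\qquad w-w_b=\rmax_a(w_a-w_b+\chi_a).
\]
By \eqref{e-diff}, the functions $Z\mapsto(w-w_b)(x+\epsilon Z)$ are bounded in $C^\infty_{\rm loc}$, uniformly in $x$. For almost every $x$ they tend to a constant, so their derivatives tend to zero. Thus $|\pr^\ell dd^c\hat\varphi|\le C_\ell\epsilon^{-|\ell|}$ and $dd^c\hat\varphi\rightsquigarrow dd^c\varphi$.

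Finally put $mu_m=(m-A)\hat\varphi+Au_0$ for a large constant $A$. Then $F_{\psi_m}=(m-A)\alpha_{\hat\varphi}+A\alpha_{u_0}$ and $v_m=w+A(u_0-\hat\varphi)$. This gives (a), (b) and (c).
\end{proof}

\section{Asymptotics of heat kernels}

Throughout this section $\psi_m$ is admissible with limit $\beta$, and $\Box_m=\Box_{\psi_m}$. Ampleness is not assumed.

\subsection{Heat kernels for admissible weights}

The Lichnerowicz formula \cite[Theorem 1.4.7]{MM} has the form
\begin{equation}\label{e-Lich}
\Box_m=\tfrac12\nabla^*\nabla+V_0+V_1(F_m).
\end{equation}
Here $\nabla$ is the product of a fixed connection and the Chern connection of $L^m$ with its weighted metric, $V_0$ is a fixed endomorphism, and $V_1$ is linear and pointwise.

Trivialize the bundles by parallel transport along the rays from a point $x$ of a chart, and put $z=x+Z/\sqrt m$. The connection form of $L^m$ is then a radial integral of its curvature. By \eqref{e-adm}, the operators $m^{-1}\Box_m$ are uniformly elliptic in $Z$. Their coefficients are bounded in $C^\infty$ on each ball $|Z|\le R$, uniformly in $x$ and $m$. For almost every $x$, the coefficients converge in $C^\infty_{\rm loc}$ to those of the Kodaira Laplacian on $\C^n$ with constant metric $\Theta(x)$ and constant curvature $\beta(x)$.

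Choose an orthonormal frame at $x$ with $2\pi\beta=i\sum a_j\omega^j\wedge\ol\omega^j$, and put $\mu=\beta^n/\Theta^n=\prod_j(a_j/2\pi)$. By Mehler's formula, the heat kernel $\mathcal H_t$ of this model operator at the origin acts on $\ol\omega^I$ as multiplication by
\[
(2\pi)^{-n}e^{-t\sum_{j\in I}a_j}\prod_{j=1}^n\frac{a_j}{1-e^{-ta_j}}.
\]
A factor with $a_j=0$ is read as $1/t$. Let $N_j$ be the projection onto the span of the $\ol\omega^I$ with $j\in I$, so that $N=\sum N_j$ is the number operator. Write $\CT$ for the constant term of an expansion as $t\to0^+$. Then
\begin{equation}\label{e-model}
\begin{gathered}
\str\mathcal H_t=\mu,\qquad
\str(N_j\mathcal H_t)=-\frac{1}{(2\pi)^n}\,\frac{a_j}{e^{ta_j}-1}\prod_{k\ne j}a_k,\\
\CT\str(N_j\mathcal H_t)=\frac\mu2 .
\end{gathered}
\end{equation}

\begin{theorem}\label{t-heat}
Let $Q$ be a smooth degree preserving endomorphism of $T^{*0,\bullet}M$. Put
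\[
f_m(t)=m^{-n}\STr[Qe^{-t\Box_m/m}],\qquad f(t)=r\int_M\str(Q\mathcal H_t)\,dV.
\]
\begin{enumerate}
\item[(i)] $f_m(t)\to f(t)$ for every $t>0$.
\item[(ii)] There are bounded sequences $f_{m,j}$ such that
\[
\Big|f_m(t)-\sum_{j=-n}^0f_{m,j}t^j\Big|\le Ct\qquad(0<t\le1).
\]
The bounds are uniform when $(\Theta,Q)$ varies in a compact smooth family.
\item[(iii)] $f_{m,j}$ tends to the coefficient $f_j$ of $t^j$ in the expansion of $f$. If $\psi_m=0$, then $f_{m,0}=f_0+O(m^{-1})$.
\end{enumerate}
\end{theorem}

\begin{proof}
We follow the localization method of \cite[Sections 1.6, 5.4 and 5.5]{MM}. It uses only the uniform bounds on the rescaled coefficients.

In a chart $(U,G)$, let $K_m(t,Z,Z')$ be the Dirichlet heat kernel of $m^{-1}\Box_m$ on $|z|<4$. We use the variable $Z=\sqrt m\,z$ and the volume form of $m\Theta$. Write the heat operator as a Fourier integral of wave operators. Finite propagation speed and the uniform local elliptic estimates give, for bounded $t$ and $|z|,|z'|\le2$,
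\begin{gather}
m^{-n}e^{-t\Box_m/m}(z,z)=\sum_{g\in G}g\cdot K_m(t,g^{-1}Z,Z)+O(e^{-cm/t}),\label{e-loc}\\
|K_m(t,Z,Z')|\le Ce^{-c|Z-Z'|^2/t}\qquad\text{if }|Z-Z'|\ge1.\label{e-off}
\end{gather}
They also show that $K_m(t,Z,Z)$ changes by $O(e^{-cR^2/t})$ if the Dirichlet condition is imposed on the sphere of radius $R\geq1$ about $Z$. For $|Z-Z'|\le2$, the heat parametrix \cite[Chapter 2]{BGV} gives
\begin{equation}\label{e-par}
K_m(t,Z,Z')=(2\pi t)^{-n}e^{-d_m(Z,Z')^2/2t}\sum_{k=0}^nt^k\Phi_{m,k}(Z,Z')+O(t),
\end{equation}
where $d_m$ is the distance of $m\Theta$. The amplitudes with their derivatives, and the remainder, are controlled by derivatives of the rescaled coefficients. They are therefore bounded uniformly in $m$ and in the base point.

Almost every point has trivial stabilizer, and at such a point the terms $g\ne1$ in \eqref{e-loc} tend to zero by \eqref{e-off}. At almost every point the term $g=1$ tends to $\mathcal H_t\otimes\mathrm{Id}_E$. To see this, use the convergence of the coefficients on a ball of radius $R$, and then let $R\to\infty$. All terms are uniformly bounded for fixed $t$, so (i) follows.

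For (ii), integrate \eqref{e-loc} against a partition of unity. The errors in \eqref{e-loc}, \eqref{e-off} and \eqref{e-par} contribute $O(t)$. The term $g=1$ has the required form by \eqref{e-par}. For $g\ne1$, write $Z=Z_1+Z_2$ with $Z_1\in\ker(g-1)$ and $Z_2\perp\ker(g-1)$. The phase $d_m(g^{-1}Z,Z)^2$ is comparable to $|Z_2|^2$, and has uniformly bounded derivatives for bounded $Z_2$. In the radial trivialization centered at $Z_1$, the element $g$ acts by a constant matrix. Laplace's method in $Z_2$ thus gives an expansion in integer powers of $t$, uniformly in $Z_1$ and $m$. The variable $Z_1$ ranges over a set of volume $O(m^{n-1})$. This proves (ii), and shows that the terms $g\ne1$ contribute $O(m^{-1})$ to each $f_{m,j}$.

By (i) and (ii), every limit point of $(f_{m,j})_j$ gives an expansion of $f$ modulo $O(t)$. Hence $f_{m,j}\to f_j$. If $\psi_m=0$, the contribution of $g=1$ to $m^nf_{m,0}$ is the integral of a local heat coefficient of \eqref{e-Lich}, so it is a polynomial in $m$. Its quotient by $m^n$ tends to $f_0$, and is therefore $f_0+O(m^{-1})$.
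\end{proof}

\subsection{Small eigenvalues}

For a fixed semi-positive metric on a line bundle over a manifold, the next estimate is contained in a theorem of Berndtsson \cite{Bo}. We need it on orbifolds and for weights depending on $m$. The proof follows his idea of bounding the mass of an eigenform on small balls.

\begin{theorem}\label{t-count}
Assume that $F_m\ge-C\Theta$. For $q\ge1$ and $1\le\lambda\le m$, the operator $\Box_m$ has at most $Cm^{n-1}\lambda$ eigenvalues in $[0,\lambda]$ in degree $q$.
\end{theorem}

\begin{proof}
Let $W_q$ be the span of the $\db$-closed eigenforms of degree $q$ with eigenvalue at most $\lambda$. The operator $\db$ maps the coexact eigenforms with eigenvalue at most $\lambda$ injectively into $W_{q+1}$. So it suffices to bound $\dim W_q$ for $q\geq1$. Take $u\in W_q$ with $\|u\|\le1$, so that $\|\Box_mu\|\le\lambda$, and lift $u$ to a chart.

Let $w>0$ be smooth on the chart, and let $\iota$ be the adjoint of $\db w\wedge$. Multiplying the fiber metric by $w$ changes $\db^*$ to $\db^*-w^{-1}\iota$. It adds $-w^{-1}i\pr\db w+w^{-2}i\pr w\wedge\db w$ to $2\pi F_m$. Apply \eqref{e-BKN} for this metric to a compactly supported form $h$. Since $(i\pr w\wedge\db w)[h]=|\iota h|^2$, the terms quadratic in $dw$ cancel, and we obtain
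\[
\int(-i\pr\db w)[h]\le\int\Big(w|\db h|^2+w|\db^*h|^2-2\operatorname{Re}\langle\db^*h,\iota h\rangle+Cw|h|^2\Big).
\]
This inequality is linear in $w$, so it extends to compactly supported $w\ge0$. We may then take $h=u$ near the support of $w$. Since $\db u=0$, we have
\[
\int w\langle\Box_mu,u\rangle=\int\big(w|\db^*u|^2-\langle\db^*u,\iota u\rangle\big).
\]
It follows that
\begin{equation}\label{e-w}
\int(-i\pr\db w)[u]\le2\operatorname{Re}\int w\langle\Box_mu,u\rangle+C\int w|u|^2\le C\lambda\|wu\|.
\end{equation}

Center the coordinates at a point $x$ of the unit ball. Let $R=\lambda^{-1/2}$ and $0<\rho\le R$, and take
\[
w=\chi(|z|/R)\log\frac{5R^2}{|z|^2+\rho^2},
\]
where $0\le\chi\le1$, $\chi=1$ on $[0,1]$, and $\chi=0$ on $[2,\infty[$. Then $w\geq0$ and
\[
-i\pr\db w\ge\big(c\rho^{-2}1_{\{|z|<\rho\}}-CR^{-2}\big)\Theta.
\]
Thus $\sigma(\rho)=\int_{|z|<\rho}|u|^2$ satisfies, by \eqref{e-w},
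\begin{equation}\label{e-sigma}
\sigma(\rho)\le C(\rho/R)^2(1+\|wu\|).
\end{equation}
Using $w\le\log(5R^2/\rho^2)$, we first get $\sigma(\rho)\le C\rho/R$ for all $\rho\le R$. A dyadic decomposition then gives
\[
\|wu\|^2\le\int_{|z|<2R}\log^2\Big(\frac{5R^2}{|z|^2}\Big)|u|^2\le C\sum_{k\ge0}(k+1)^22^{-k}\le C.
\]
Returning to \eqref{e-sigma}, we conclude that $\sigma(m^{-1/2})\le C\lambda/m$.

The forms $(\Box_m/m)^ku$ also lie in the unit ball of $W_q$. The rescaled elliptic estimates and Sobolev's inequality therefore yield
\[
|u(x)|^2\le Cm^n\sum_{k=0}^n\int_{|z|<m^{-1/2}}|(\Box_m/m)^ku|^2\le Cm^{n-1}\lambda .
\]
For an orthonormal basis $\{e_i\}$ of $W_q$, the sum $\sum|e_i(x)|^2$ is at most the rank of the bundle times the supremum of $|u(x)|^2$ over the unit ball. Integration over $M$ finishes the proof.
\end{proof}

\section{Analytic torsion and its variation}

\subsection{Mellin transformation}

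Suppose that $f(t)=\sum_{j=-n}^0f_jt^j+O(t)$ as $t\to0^+$, and $f(t)=O(1/t)$ as $t\to\infty$. Put
\[
\Xi[f]=\int_0^1\Big(f(t)-\sum_{j=-n}^0f_jt^j\Big)\frac{dt}t+\int_1^\infty f(t)\frac{dt}t+\sum_{j=-n}^{-1}\frac{f_j}j-\Gamma'(1)f_0 .
\]
If $f$ decays exponentially, its Mellin transform $\Gamma(z)^{-1}\int_0^\infty f(t)t^{z-1}dt$ has value $f_0$ and derivative $\Xi[f]$ at $z=0$ \cite[Lemma 5.5.2]{MM}. For $a>0$, the Mellin transform of $a/(e^{ta}-1)$ is $a^{1-z}\zeta(z)$. Also $\Xi[1/t]=0$. Since $\zeta(0)=-\frac12$ and $\zeta'(0)=-\frac12\log2\pi$, we get
\begin{equation}\label{e-Xi}
\Xi\Big[\frac a{e^{ta}-1}\Big]=\frac a2\log\frac a{2\pi}\qquad\text{for all }a\ge0.
\end{equation}

\subsection{Variation of the metrics}

Fix a basis of $H^0(M,L^m\otimes E)$. For continuous $\psi$, let $\mathcal G_m(\Theta,\psi)$ be the logarithm of its Gram determinant for the weighted $L^2$ product. For smooth $\psi$, put
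\[
\mathcal Q_m(\Theta,\psi)=\tau_m(\Theta,\psi)+\mathcal G_m(\Theta,\psi).
\]
We recall the variation formula of Bismut, Gillet and Soul\'e \cite[Theorem 1.18]{BGS}; see \cite{Ma} for orbifolds.

\begin{lemma}\label{l-var}
Fix $m$ and a smooth path $(\Theta_s,\psi_s)$. Define the bundle endomorphism $Q_s$ by $\pr_s(u|u')_s=(Q_su|u')_s$. Then $\CT\STr[Ne^{-t\Box_s}]$ is independent of $s$. If the higher cohomology vanishes, then
\[
\pr_s\mathcal Q_m(\Theta_s,\psi_s)=\CT\STr[Q_se^{-t\Box_s}].
\]
\end{lemma}

\begin{proof}
We have $\pr_s\db^*=[\db^*,Q_s]$ and $[N,\db]=\db$. Duhamel's formula and the vanishing of $\STr$ on supercommutators give
\[
\pr_s\STr[Ne^{-t\Box_s}]=t\pr_t\STr[Q_se^{-t\Box_s}].
\]
The right side has no constant term, which proves the first assertion. Taking Mellin transforms gives $\pr_s\tau_m=\CT\STr[Q_se^{-t\Box_s}]-\STr[Q_s\Pi_s]$, where $\Pi_s$ is the harmonic projection. If the higher cohomology vanishes, then $\STr[Q_s\Pi_s]=\pr_s\mathcal G_m$.
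\end{proof}

\begin{theorem}\label{t-Quillen}
Let $X$ be ample. Let $u_m$ be smooth functions with $\alpha_{u_m}\ge0$, converging uniformly to $u$. Assume that $mu_m$ is admissible with limit $\alpha_u$. Then
\[
\mathcal Q_m(\Theta,0)-\mathcal Q_m(\Theta,mu_m)=rm^{n+1}\mathcal E(u_m)+m^n\mathcal K_m(u)+o(m^n).
\]
\end{theorem}

\begin{proof}
We first use the K\"ahler metric $\Theta_0=\alpha_{u_0}$. The local equivariant index theorem \cite[Theorem 6.11]{BGV}, applied in the charts, gives for smooth functions $h$ and $\psi$
\[
\CT\STr[he^{-t\Box_\psi}]=\sum_{g\in S^1}g^m\int_{X^g}h\operatorname{Td}_g(\Theta_0)\operatorname{ch}_g(E)\,e^{F_\psi}\wedge\eta .
\]
Only finitely many $g$ have fixed points. On a component $Y_j$ of $X^g$, the degree zero part of $\operatorname{Td}_g\operatorname{ch}_g(E)$ is $\Tr(g|_E)/(1-\nu_j(g)^{-1})$. For $g=1$ this form is $r+c_1(E)+\frac r2c_1(\Theta_0)+\cdots$.

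Apply Lemma~\ref{l-var} to $\psi_s=smu_m$. Here $Q_s=-mu_m$ and $F_{\psi_s}=m\alpha_{su_m}$, and both $u_m$ and $\alpha_{su_m}$ are uniformly bounded. Hence
\[
\mathcal Q_m(\Theta_0,0)-\mathcal Q_m(\Theta_0,mu_m)=rm^{n+1}\mathcal E(u_m)+m^n\mathcal K^0_m(u_m)+O(m^{n-1}),
\]
where $\mathcal K_m^0$ is $\mathcal K_m$ formed with $\Theta_0$. The Bedford--Taylor products on $X$ and on each $Y_j$ are continuous under uniform convergence. So $\mathcal K_m^0(u_m)=\mathcal K_m^0(u)+o(1)$.

Now join $\Theta_0$ to $\Theta$ by a segment $\Theta_s$, keeping fixed an admissible weight $\psi_m$ with limit $\beta$. Let $(S_{jk})$ be the matrix of $\pr_s\Theta_s$ in a $\Theta_s$-orthonormal frame that diagonalizes $\beta$. The diagonal part of $Q_s$ is $\sum_jS_{jj}(1-N_j)$. By \eqref{e-model},
\[
\CT\str(Q_s\mathcal H_t)=\tfrac12\mu\sum_jS_{jj}=\tfrac12\mu\,\pr_s\log(\Theta_s^n/\Theta_0^n).
\]
Put $h=\log(\Theta^n/\Theta_0^n)$. Lemma~\ref{l-var}, Theorem~\ref{t-heat} and dominated convergence in $s$ give
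\[
\mathcal Q_m(\Theta,\psi_m)-\mathcal Q_m(\Theta_0,\psi_m)=\frac{rm^n}2\int_Mh\,\frac{\beta^n}{n!}+o(m^n).
\]
We use this for $\psi_m=0$ and for $\psi_m=mu_m$. Since $c_1(\Theta)-c_1(\Theta_0)=-dd^ch$, integration by parts gives
\[
\frac r2\int_Mh\,\frac{\alpha^n-\alpha_u^n}{n!}=-\frac r2\int_0^1\!\!\int_Mu\,dd^ch\wedge\frac{\alpha_{su}^{n-1}}{(n-1)!}\,ds=\mathcal K_m(u)-\mathcal K^0_m(u).
\]
The theorem follows.
\end{proof}

\section{The asymptotics of the analytic torsion}

\subsection{Weights with curvature bounded below}

\begin{theorem}\label{t-tors}
Let $\psi_m$ be admissible with limit $\beta$, and assume that $F_{\psi_m}\ge-C\Theta$. Define $S_m$ as in Theorem~\ref{t-weak}, using $\Box_{\psi_m}$. Then $S_m$ has $O(m^{n-1})$ terms, and
\[
\tau_m(\Theta,\psi_m)=\frac{rm^n}2\int_M\mu\log(m^n\mu)\,dV+S_m+o(m^n),\qquad\mu=\frac{\beta^n}{\Theta^n}.
\]
\end{theorem}

\begin{proof}
Note that $\beta\ge0$. Let $f_m$ and $f$ be as in Theorem~\ref{t-heat} with $Q=N$, and put
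\[
g_m(t)=m^{-n}\STr\big[Ne^{-t\Box_m/m}1_{[1,\infty[}(\Box_m)\big].
\]
Separating the eigenvalues less than $1$ and rescaling the others by $m$, we have
\begin{equation}\label{e-split}
\tau_m(\Theta,\psi_m)=S_m+m^n\big(g_{m,0}\log m-\Xi[g_m]\big),
\end{equation}
where $g_{m,0}=\CT g_m$. By Theorem~\ref{t-count}, there are $O(m^{n-1})$ eigenvalues less than $1$ in positive degree. Hence $f_m-g_m$ and its $t$-derivative are $O(m^{-1})$, uniformly in $t$. It follows that $g_m\to f$ pointwise, that $g_m$ satisfies the estimate of Theorem~\ref{t-heat}(ii) with coefficients tending to the $f_j$, and that $g_{m,0}=f_{m,0}+O(m^{-1})$.

By Lemma~\ref{l-var}, $f_{m,0}$ does not change if we replace $\psi_m$ by $0$. Theorem~\ref{t-heat}(iii) and \eqref{e-model} thus give
\begin{equation}\label{e-g0}
g_{m,0}=\frac{nr}2\int_M\frac{\alpha^n}{n!}+O(m^{-1})=\frac{nr}2\int_M\mu\,dV+O(m^{-1}).
\end{equation}

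Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues in $[1,\infty[$ in all positive degrees. If $\lambda_k\le m$, Theorem~\ref{t-count} gives $\lambda_k\ge ck/m^{n-1}$. Theorem~\ref{t-heat} with $Q=(-1)^N$ gives $\Tr e^{-\Box_m/m}\le Cm^n$. For $t\ge1$ we obtain
\[
|g_m(t)|\le nm^{-n}\Big(\sum_{k\ge1}e^{-ctk/m^n}+e^{-(t-1)}\Tr e^{-\Box_m/m}\Big)\le\frac Ct .
\]
Dominated convergence now shows that $\Xi[g_m]\to\Xi[f]$. By \eqref{e-model}, \eqref{e-Xi} and Fubini's theorem,
\[
-\Xi[f]=\frac r{(2\pi)^n}\int_M\sum_j\frac{a_j}2\log\frac{a_j}{2\pi}\prod_{k\ne j}a_k\,dV=\frac r2\int_M\mu\log\mu\,dV.
\]
Inserting this and \eqref{e-g0} in \eqref{e-split} proves the theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{t-main}}

Let $X$ be ample, and put $\beta=\alpha_\varphi$ and $\mu=\beta^n/\Theta^n$. We omit $\Theta$ from the notation. For continuous $\psi$, let $B_\psi=\sum|s_i|^2e^{-\psi}$, where $\{s_i\}$ is an orthonormal basis of $H^0(M,L^m\otimes E)$ for the weight $\psi$. For continuous $h$,
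\begin{equation}\label{e-dG}
\pr_s\mathcal G_m(\psi+sh)=-\int_MhB_{\psi+sh}\,dV .
\end{equation}
The next lemma adapts Berman's Bergman kernel estimates \cite{Be1}.

\begin{lemma}\label{l-Berg}
{\rm(i)} If the functions $h_m$ are continuous and uniformly bounded, and $h_m\rightsquigarrow h$, then $m^{-n}B_{m\varphi+h_m}$ is uniformly bounded and tends to $r\mu$ in $L^1$.

{\rm(ii)} For $0\le\sigma\le m$ we have $B_{(m-\sigma)\varphi}\le Cm^ne^{\sigma\varphi}$, with $C$ independent of $\sigma$.
\end{lemma}

\begin{proof}
Let $\psi=(m-\sigma)\varphi$ with $0\le\sigma\le m$. In a chart, the total weight $\Psi$ of $L^m$ satisfies $\Delta\Psi\le Cm$. Hence $|f|^2e^{-\Psi+Cm|z-x|^2}$ is subharmonic for every holomorphic $\C^r$-valued function $f$. The mean value inequality on $|z-x|<m^{-1/2}$ gives
\begin{equation}\label{e-sub}
|s|^2e^{-\psi}\le Cm^n\|s\|^2_\psi\qquad\text{for all }s\in H^0(M,L^m\otimes E).
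\end{equation}
The case $\sigma=0$ gives the bound in (i).

By Lemma~\ref{l-env}, at almost every regular point $x$ we can choose coordinates orthonormal at $x$, and a frame of $L$, in which the weight of $L$ including $\varphi$ is $\sum a_j|z_j|^2+o(|z|^2)$. Choose a holomorphic frame of $E$ orthonormal at $x$. For a holomorphic function $f$ and any $R>0$,
\[
|f(0)|^2\int_{|z|<R/\sqrt m}e^{-m\sum a_j|z_j|^2}\le\int_{|z|<R/\sqrt m}|f|^2e^{-m\sum a_j|z_j|^2}.
\]
Apply this to each of the $r$ components of a section. Let $m\to\infty$, using $h_m\rightsquigarrow h$, and then let $R\to\infty$. We get $\limsup m^{-n}B_{m\varphi+h_m}\le r\mu$ almost everywhere. On the other hand, the orbifold Riemann--Roch theorem and the vanishing of higher cohomology give
\[
m^{-n}\int_M B_{m\varphi+h_m}\,dV\to r\int_M\frac{\alpha^n}{n!}=r\int_M\mu\,dV.
\]
Together with the uniform bound, this proves (i).

For (ii), let $\|s\|_\psi=1$. Since $\varphi\le0$, \eqref{e-sub} implies $|s|^2\le Cm^n$. For a constant $A$ depending only on the curvature of $E$, we have $dd^c\log|s|^2\ge-m\alpha-A\alpha_{u_0}$. Thus
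\[
\frac1{m+A}\Big(\log\frac{|s|^2}{Cm^n}+Au_0\Big)
\]
is $\alpha$-plurisubharmonic and nonpositive, so it is at most $\varphi$. It follows that $|s|^2\le C'm^ne^{m\varphi}$, which gives (ii).
\end{proof}

Let $u_m$, $\psi_m=m\varphi+v_m$ and $v$ be as in Lemma~\ref{l-smooth}. By \eqref{e-dG},
\[
m^{-n}\big(\mathcal G_m(0)-\mathcal G_m(m\varphi)\big)=\int_0^m\Big(\int_M\varphi\;m^{-n}B_{(m-\sigma)\varphi}\,dV\Big)d\sigma .
\]
For fixed $\sigma$, the inner integral tends to $r\int_M\varphi\mu\,dV$ by Lemma~\ref{l-Berg}(i). This limit is zero by Lemma~\ref{l-env}. By Lemma~\ref{l-Berg}(ii), the inner integral is dominated by $C\int_M|\varphi|e^{-\sigma|\varphi|}dV$, whose integral over $\sigma\in[0,\infty[$ is at most $C\int_MdV$. Therefore
\[
\mathcal G_m(0)-\mathcal G_m(m\varphi)=o(m^n).
\]
Next apply \eqref{e-dG} and Lemma~\ref{l-Berg}(i) along the path $m\varphi+sv_m$, $0\le s\le1$. Combined with the last estimate, this gives
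\begin{equation}\label{e-1}
\mathcal G_m(\psi_m)-\mathcal G_m(0)=-rm^n\int_Mv\,\frac{\beta^n}{n!}+o(m^n).
\end{equation}

Integration by parts and dominated convergence give
\[
m\big(\mathcal E(u_m)-\mathcal E(\varphi)\big)=\frac1{(n+1)!}\sum_{k=0}^n\int_Mv_m\,\alpha_{u_m}^k\wedge\beta^{n-k}\longrightarrow\int_Mv\,\frac{\beta^n}{n!}.
\]
So Theorem~\ref{t-Quillen} yields
\begin{equation}\label{e-2}
\mathcal Q_m(0)-\mathcal Q_m(\psi_m)=rm^{n+1}\mathcal E(\varphi)+rm^n\int_Mv\,\frac{\beta^n}{n!}+m^n\mathcal K_m(\varphi)+o(m^n).
\end{equation}

By Lemma~\ref{l-smooth}(b) and \eqref{e-BKN}, $\Box_{\psi_m}$ has no eigenvalue less than $1$ in positive degree. Theorem~\ref{t-tors} and Lemma~\ref{l-env} give
\begin{equation}\label{e-3}
\tau_m(\psi_m)=\mathcal B_m(D)+o(m^n).
\end{equation}
The left sides of \eqref{e-1}, \eqref{e-2} and \eqref{e-3} add up to $\tau_m(0)=\theta'_{b,m}(0)$. On the right the terms containing $v$ cancel, and we obtain \eqref{e-main}.\qed

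\subsection{Proof of Theorem~\ref{t-weak}}

The formula and the bound on the number of terms are the case $\psi_m=0$ of Theorem~\ref{t-tors}. The last assertion follows from the next lemma. Indeed, the lemma gives $\limsup m^{-n}|S_m|\le C\log(1/\rho)$ for every $\rho<1$, with $C$ independent of $\rho$.

\begin{lemma}
Let $X$ be weakly pseudoconvex and semi-ample. For every $0<\rho<1$ there is a constant $C_\rho$ such that, for large $m$, every nonzero eigenvalue of $\Box_{b,m}$ is at least $m^{-C_\rho}\rho^{2m}$.
\end{lemma}

\begin{proof}
Let $p:W\to M$ be the total space of $L^*$. It is an orbifold, hence a normal complex space. Since $\alpha\ge0$, the squared norm $\varrho$ is plurisubharmonic on $W$. We first show that $\Omega=\{\varrho<1\}$ is holomorphically convex.

By semi-ampleness, some power of $L$ has finitely many sections without common zeros. They define a proper holomorphic map from $W$ to a Euclidean space. So $W$ is holomorphically convex. Let $\pi:W\to W'$ be its Remmert reduction, with $W'$ normal and Stein. The fibers are compact and connected, so $\varrho=\varrho'\circ\pi$ with $\varrho'$ continuous. Outside a nowhere dense analytic set, $\pi$ has local holomorphic sections, and there $\varrho'$ is plurisubharmonic. By continuity and normality it is plurisubharmonic on all of $W'$ \cite{GR}. Thus $\{\varrho'<1\}$ is Stein \cite{Na}, and its preimage $\Omega$ is holomorphically convex.

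On a holomorphically convex space, the cohomology groups of coherent sheaves are Hausdorff \cite{Pr}. The orbifold Dolbeault complex of $p^*E$ is a fine resolution of a coherent sheaf, and the Dolbeault isomorphism is topological. Hence $\db$ has closed range in the Fr\'echet space $\Omega^{0,\bullet}(\Omega,p^*E)$. By the open mapping theorem, there are a compact set $K\subset\Omega$ and constants $k,C$, depending on $\rho$, such that every exact form $\tilde f$ can be written as
\begin{equation}\label{e-open}
\tilde f=\db w,\qquad\sup_{\varrho\le\rho^2}|w|\le C\|\tilde f\|_{C^k(K)}.
\end{equation}

Let $0<\lambda<1$ be an eigenvalue of $\Box_{b,m}$. It has a unit eigenform $u\perp\ker\db_b$, and $f=\db_bu$ is an eigenform with $\|f\|^2=\lambda$. Let $\xi$ be a local fiber coordinate on $W$, so that $\varrho=|\xi|^2e^{\phi(z)}$. On $X$ we have $f=\xi^mf_0(z)$. The same expression defines a form $\tilde f$ on $W$, and $\tilde f=\db\tilde u$ for the corresponding extension of $u$.

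The rescaled elliptic estimates of Section 3 give $|\pr^\ell f_0|\le m^{C_\ell}e^{m\phi/2}\|f\|$. Since $\varrho\le1$ on $K$, it follows that $\|\tilde f\|_{C^k(K)}\le m^C\lambda^{1/2}$. Take $w$ as in \eqref{e-open}. Pull it back by the equivariant CR embedding $X\ni x\mapsto\rho x\in\Omega$, restrict it to $T^{0,1}X$, and take the $m$-th Fourier component. We obtain a form $w_m$ with
\[
\db_bw_m=\rho^mf,\qquad\|w_m\|\le Cm^C\lambda^{1/2}.
\]
Since $w_m-\rho^mu\in\ker\db_b$, we have $\rho^m=(w_m|u)\le Cm^C\lambda^{1/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t-ex}}

It is known that semi-positive line bundles can have very small eigenvalues; see \cite{Do} and \cite[Section 10.1]{HM}. We make this visible in the torsion by arranging that only one eigenvalue in positive degree degenerates.

Let $\Sigma=\C/(\mathbb Z+i\mathbb Z)$, and let $H\to\Sigma$ be a line bundle with constant positive curvature. For $s\in\R$, let $J_s$ be the trivial Hermitian line bundle with the holomorphic structure given by the flat connection $d+2\pi is\,d(\operatorname{Re}z)$. Then $J_s^m$ is holomorphically trivial exactly when $ms\in\mathbb Z$. Put $V_s=J_s\oplus H^{\oplus(n-1)}$, and let $X_s$ be the unit sphere bundle of $V_s^*$, with the scalar $S^1$-action. These are real analytic CR structures on a fixed $S^1$-manifold, and they depend smoothly on $s$. Choose rigid metrics depending smoothly on $s$.

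The quotient $M_s$ is the bundle of lines in $V_s^*$, and $L=\mathcal O(1)$. Locally
\[
\alpha=dd^c\log\big(|\xi_0|^2+e^{\phi(z)}(|\xi_1|^2+\dots+|\xi_{n-1}|^2)\big),
\]
with $\phi$ strictly subharmonic. This form is semi-positive. For $n\ge2$ it is positive outside the curve $\xi_1=\dots=\xi_{n-1}=0$.

For $m\geq1$ we have $H^q(M_s,L^m)=H^q(\Sigma,\operatorname{Sym}^mV_s)$. The bundle $\operatorname{Sym}^mV_s$ is the direct sum of $J_s^m$ and line bundles of positive degree. Hence $H^q=0$ for $q\ge2$, while $H^1$ has dimension one if $ms\in\mathbb Z$ and vanishes otherwise.

Fix $m$, and write $\tau_m(s)$ for $\theta'_{b,m}(0)$ on $X_s$. In a smooth family of Laplacians, the zeta determinant of the part of the spectrum above a fixed positive number varies continuously, as long as that number is not an eigenvalue. Degree zero does not contribute to $\tau_m$. So $\tau_m$ is continuous on $\R\setminus\frac1m\mathbb Z$. As $s\to s_0\in\frac1m\mathbb Z$ with $s\neq s_0$, exactly one eigenvalue $\lambda(s)>0$ in degree one tends to zero, and none does in higher degree. Thus
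\[
\tau_m(s)=-\log\lambda(s)+O(1)\to+\infty.
\]
For every $k$, the set
\[
\bigcup_{m\ge k}\{s\in\R\setminus\tfrac1m\mathbb Z;\ \tau_m(s)>a_m\}
\]
is therefore open, and its closure contains $\mathbb Q$. By Baire's theorem these sets have a common point $s$. The manifold $X_s$ has the required properties.\qed

\subsection{Line bundles over complex manifolds}

For circle bundles, Theorems~\ref{t-main} and~\ref{t-weak} extend the Bismut--Vasserot formula to every smooth metric on an ample line bundle, and to every smooth semi-positive metric on a semi-ample one. In this case there are no $Y_j$.

We also obtain the second term in the asymptotics of Gram determinants, whose first term is due to Berman and Boucksom \cite{BB}. For positively curved metrics this is the known quantization of the Mabuchi functional; see \cite{Dn}. For Coulomb gases, expansions containing an entropy term were obtained by Lebl\'e and Serfaty \cite{LS} under regularity assumptions on the equilibrium measure. Put
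\[
\Ent(u)=\int_M\log\Big(\frac{\alpha_u^n}{\Theta^n}\Big)\frac{\alpha_u^n}{n!},\qquad
\mathcal F_m(u)=rm^{n+1}\mathcal E(u)+m^n\mathcal K_m(u)+\frac r2m^n\Ent(u).
\]

\begin{corollary}
Let $L$ be an ample line bundle over a compact Hermitian manifold $(M,\Theta)$, with an arbitrary smooth Hermitian metric. Let $E$ be a Hermitian holomorphic vector bundle of rank $r$, and let $u_0$ be smooth with $\alpha_{u_0}>0$. Then
\[
\mathcal G_m(\Theta,0)-\mathcal G_m(\Theta,mu_0)=\mathcal F_m(u_0)-\mathcal F_m(\varphi)+o(m^n).
\]
\end{corollary}

\begin{proof}
Write $\mathcal G_m=\mathcal Q_m-\tau_m$. Apply Theorem~\ref{t-Quillen} with $u_m=u_0$, Theorem~\ref{t-main} to $\tau_m(\Theta,0)$, and Theorem~\ref{t-tors} to $\tau_m(\Theta,mu_0)$, for which $S_m=0$ by \eqref{e-BKN}. The terms in $m^n\log m$ cancel because $\int_M\alpha_\varphi^n=\int_M\alpha_{u_0}^n$.
\end{proof}

\end{document}
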